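# A short proof that derived length equals depth in $PL_o(I)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bleak proved that the derived length of a group of piecewise linear homeomorphisms of the interval equals the maximal height of a tower of nested orbitals of its elements. We give a self-contained proof of about one page. It yields a pointwise refinement, valid for solvable and non-solvable groups alike: the $n$-th derived subgroup moves a point if and only if that point lies in $n+1$ properly nested orbitals of elements.

## 1. Introduction

Let $PL_o(I)$ be the group of orientation-preserving piecewise linear homeomorphisms of $I=[0,1]$ with finitely many breakpoints. Let $H\le PL_o(I)$.

- The *support* $\operatorname{supp}H$ is the open set of points moved by some element of $H$. Its connected components are the *orbitals* of $H$.
- A *bump* of an element $h$ is an orbital of $\langle h\rangle$. A *bump of $H$* is a bump of some element of $H$.
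- A *tower of height $n$* in $H$ is a chain of $n$ distinct bumps of $H$ under inclusion. The bumps may share endpoints.
- The *depth* of $H$ is the supremum of the heights of its towers.

Bleak labels each interval of a tower by an element having it as a bump, which does not affect heights.

Groups act on the left. We write $[g,h]=g^{-1}h^{-1}gh$, $G^{(0)}=G$ and $G^{(n+1)}=(G^{(n)})'$. The derived length of $G$ is the least $n$ with $G^{(n)}=1$.

**Theorem 1** (Bleak [3, Theorem 1.1]). *Let $G\le PL_o(I)$ and let $n\ge0$ be an integer. Then $G$ has derived length $n$ if and only if $G$ has depth $n$.*

The group $G$ need not be finitely generated. The theorem covers, in particular, all subgroups of the generalized Thompson groups.

### Previous work

Bleak's proof passes through a restricted class of towers, called exemplary. He constructs bi-infinite exemplary towers in three situations: an imbalanced orbital, an inconsistently realized orbital, and a transition chain [3, Lemmas 2.8, 2.10, 2.11]. He shows that in the absence of transition chains every tower is exemplary [3, Lemma 2.12]. Finally, he compares the depths of $G$ and $G'$, building towers in $G'$ from commutators of suitable powers [3, Lemmas 3.1, 3.2]. Both directions of the theorem use the three constructions.

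Akhmedov [1] proved that finite depth implies solvability for every subgroup of $\mathrm{Homeo}_+(I)$, and that the converse fails in that generality. Navas [8] obtained structural results on finitely generated solvable subgroups of $PL_o(I)$ by dynamical methods. Later applications, such as [2] and [4], quote Bleak's theorem and his lemmas. I know of no proof of the full theorem other than Bleak's.

### What is new

We prove the following stronger statement.

**Theorem 2.** *Let $G\le PL_o(I)$, $x\in I$ and $n\ge 0$. Then $x\in\operatorname{supp}G^{(n)}$ if and only if $G$ has a tower*
$$A_0\supsetneq A_1\supsetneq\dots\supsetneq A_n\ni x .$$

The new step is Lemma 4, which gives the harder direction: tall towers force large derived length. Instead of building new towers in the derived subgroups, we keep the given tower and show that $A_i\subseteq\operatorname{supp}G^{(i)}$. This works for every tower, however the other bumps of its elements are arranged. So we need neither exemplary towers, nor the three constructions, nor the case analysis that connects them.

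The other ingredients are standard. Facts (A)–(C) below are basic tools of the subject, going back at least to Brin and Squier [5]. That commuting maps preserve each other's fixed sets also underlies their study of centralizers [6]. Restricting an action to the fixed set of a normal subgroup is a familiar device for solvable groups acting on the line (cf. [7, 8]). No result from the literature is assumed in the proof.

## 2. The proof

We use three elementary facts.

**(A)** *If $(a,b)$ is an orbital of $H$, then $H$ fixes $a$ and $b$, and every nonempty $H$-invariant subset of $(a,b)$ accumulates at $b$.*

Indeed, $a$ and $b$ lie outside the support. The supremum of the subset lies in $(a,b]$ and is fixed by $H$, so it equals $b$.

**(B)** *If $g,h\in PL_o(I)$ both fix a point, then $[g,h]$ is the identity on a neighbourhood of that point in $I$.*

Indeed, by the chain rule, its one-sided slopes there equal $1$.

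**(C)** *If the fixed points of $f\in PL_o(I)$ accumulate at $b$ from the left, then $f$ is the identity on some interval $(b-\varepsilon,b)$.*

Indeed, $f$ is affine on such an interval and fixes two of its points.

**Lemma 3.** *Let $H\le PL_o(I)$. The closure of every bump of $H'$ lies in a bump of $H$.*

*Proof.* A bump $(c,d)$ of $H'$ lies in an orbital $J$ of $H$. By (B), every element of $H'$ is the identity near both ends of $J$, so $[c,d]\subset J$. By (A), applied to the orbit of $c$, some $h\in H$ has $hc>d$. Since $h$ is increasing, it moves every point of $[c,d]$. Hence $[c,d]$ lies in a bump of $h$. ∎

**Lemma 4.** *Let $N$ be a normal subgroup of $G\le PL_o(I)$. If a bump $A$ of $G$ is properly contained in an orbital $J$ of $N$, then $A\subseteq\operatorname{supp}N'$.*

*Proof.* Write $J=(a,b)$, and let $A$ be a bump of $g\in G$. Some endpoint $p$ of $A$ lies in $J$, and $gp=p$. As $g$ permutes the orbitals of $N$, it preserves $J$ and fixes $b$. Put
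$$X=J\setminus\operatorname{supp}N' .$$
This set is closed in $J$. It is invariant under $N$ and $g$, because $N'$ is normal in $G$.

Since $g$ moves every point of $A$, it suffices to show that $g$ fixes $X$ pointwise. We may assume $X\neq\emptyset$, so $X$ accumulates at $b$ by (A). We use the following observation twice.

> $(*)$ *If $f\in G$ fixes some point of $X$, and $fhx=hfx$ for all $h\in N$ and $x\in X$, then $f$ fixes $X$ pointwise.*

To see this, note that the points of $X$ fixed by $f$, and those moved by $f$, form two $N$-invariant sets. The first accumulates at $b$ by (A). So the second does not, by (C), and it is therefore empty by (A).

First take $f=[g,k]$, where $k\in N$. By (B), $f$ is the identity near $b$, so it fixes a point of $X$. Moreover $f\in N$, and $N$ acts on $X$ through the abelian group $N/N'$. Hence $(*)$ applies, and $[g,k]$ fixes $X$ pointwise. In other words,
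$$gkx=kgx\qquad\text{for all }k\in N,\ x\in X .$$

Now take $f=g$. We have just verified the commutation hypothesis. The set $X\cap[p,b)$ is nonempty and closed in $[p,b)$, so it has a least point. The increasing map $g$ sends this set onto itself, so it fixes that point. By $(*)$, $g$ fixes $X$ pointwise. ∎

*Proof of Theorem 2.* Suppose $x\in\operatorname{supp}G^{(n)}$. Then $x$ lies in a bump $A_n$ of $G^{(n)}$. For $i=n-1,\dots,0$ in turn, Lemma 3 gives a bump $A_i$ of $G^{(i)}$ containing the closure of $A_{i+1}$. These bumps form the required tower of $G$.

Conversely, let $A_0\supsetneq\dots\supsetneq A_n\ni x$ be a tower of $G$. Certainly $A_0\subseteq\operatorname{supp}G$. Suppose $i<n$ and $A_i\subseteq\operatorname{supp}G^{(i)}$. Then $A_i$ lies in an orbital of $G^{(i)}$, and this orbital properly contains $A_{i+1}$. Lemma 4 with $N=G^{(i)}$ gives $A_{i+1}\subseteq\operatorname{supp}G^{(i+1)}$. By induction, $x\in A_n\subseteq\operatorname{supp}G^{(n)}$. ∎

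*Proof of Theorem 1.* By Theorem 2, $G^{(n)}=1$ if and only if $G$ has no tower of height $n+1$. So for every $n\geq 0$, the derived length is at most $n$ if and only if the depth is at most $n$. The two are therefore equal. In particular, $G$ is non-solvable exactly when its depth is infinite. ∎

## 3. Two remarks

These are not needed for the proof above.

**Transition chains.** A transition chain is a pair of bumps that meet but are not nested. In [3], excluding them is the main preparatory work. Here their absence from solvable groups is a by-product.

**Corollary 5.** *If $G\le PL_o(I)$ is solvable, then every bump of $G$ is an orbital of some $G^{(k)}$. Consequently, any two bumps of $G$ are nested or disjoint.*

*Proof.* Given a bump $A$, take the largest $k$ with $A\subseteq\operatorname{supp}G^{(k)}$. By Lemma 4, the orbital of $G^{(k)}$ containing $A$ cannot contain it properly. For the second claim, note that when $l\ge k$, each orbital of $G^{(l)}$ lies in one orbital of $G^{(k)}$ and misses the others. ∎

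**Where piecewise linearity is used.** It enters only through (B) and (C), applied to elements of $G$. Thus Theorems 1 and 2 hold, with the same proof, for every subgroup of $\mathrm{Homeo}_+(I)$ whose elements satisfy (B) and (C).

Neither condition can be dropped. To see this, identify $(0,1)$ with $\mathbb R$.

- The group of increasing affine maps satisfies (C) and has derived length $2$. Every interval $(t,\infty)$ is a bump, so its depth is infinite.
- The group generated by $x\mapsto x+1$ and $x\mapsto x+\frac1{10}\sin 2\pi x$ is abelian, so it satisfies (B). It has the tower $\mathbb R\supsetneq(0,\tfrac12)$ of height $2$.
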